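\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\title{Collisions, cuts and imaginary time D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed string description of D-branes in imaginary time at any genus and with any number of boundaries, defining amplitudes by continuation from the strip that contains no branes. Using open/closed string field theory we show that every amplitude is a closed string amplitude with on-shell insertions, and we express these insertions through ordinary D-brane amplitudes. At genus zero the branes produce a source-free closed string background. It is fixed by a recursion whose first term is the state $W$ of Gaiotto, Itzhaki and Rastelli. The second term comes from colliding boundaries. We compute its massless part for a widely spaced type II array and find that it is not zero. At genus one we find a two-string cut which no single-string insertion can reproduce. The rule of hep-th/0402124, which replaces each boundary by $W$, is the first approximation to our formula.
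\end{abstract}

\section{Introduction}

D-branes located in imaginary time give one of the simplest examples of open/closed string duality. They appear at the point $\lambda=1/2$ of the rolling tachyon family \cite{Sen,MSY,LLM}, where no brane is left in real time. Gaiotto, Itzhaki and Rastelli showed that their disk amplitudes are sphere amplitudes with one more puncture, carrying an on-shell closed string state $W$ \cite{GIR}. They suggested that further boundaries exponentiate this insertion. They also asked whether two boundaries shrinking to the same point leave behind a new operator.

Bergman and Razamat addressed the higher orders in \cite{BR}. They concluded that at every genus an amplitude with $b$ boundaries equals a closed string amplitude with $b$ insertions of $W$. Their argument makes two simplifications. In collision integrals the continuation is chosen at the level of the integrand, which removes the new operator. In addition, the only singularities considered are poles, although surfaces with handles also produce cuts.

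In this paper we solve the all-orders problem without these simplifications, for a general configuration of branes on the imaginary time axis. We find the following.
\begin{itemize}
\item Every amplitude is a sum of closed string amplitudes with on-shell insertions that do not depend on the probes. The insertions are given by (\ref{main}).
\item At genus zero, and to all orders in the number of boundaries, the mean field and its response to probes are those of a source-free closed string background. Its data $W_*=W+W^{(2)}+\ldots$ obey the recursion (\ref{rec}).
\item The operator $W^{(2)}$ anticipated in \cite{GIR} is not zero. For the type II array its massless part is given by (\ref{eta}).
\item At genus one, no correction of $W$ can restore the rule of \cite{BR}. Insertions of two or more correlated strings are required.
\end{itemize}
Thus the branes are equivalent to a closed string \emph{state}, but not to a coherent one.

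Several ingredients have appeared before. The view of the array as preparing a state is due to Lambert, Liu and Maldacena \cite{LLM}, who worked with free closed strings. Multi-string terms in the state left by a decaying brane were found in the $c=1$ matrix model by Gutperle and Kraus \cite{GK}. For Euclidean sources in holography, squeezing and nonlinear corrections to the Lorentzian data were studied in \cite{BMS,Marolf}. Cutting rules for string field theory were derived in \cite{PS}, and for D-instantons in \cite{SenCut}. Other recent approaches to trading boundaries for closed strings concern branes that source the closed string equations \cite{MRV}, or the tachyon vacuum \cite{Pius}.

The main obstacle is that string vertices are nonlocal in time, so a diagram cannot simply be cut at a time slice. Hamiltonian descriptions of nonlocal models have been discussed in \cite{EW,EFZ,CHLS}. We will give a direct construction, valid for every diagram, which is modelled on the Mayer expansion of statistical mechanics.

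The plan is as follows. Section 2 gives the prescription and states the general formula. In section 3 we apply it to the annulus, test it on the collision integral of \cite{BR}, and compute $W^{(2)}$. Section 4 treats genus one, using a property of the tree amplitude which is established in the Appendix. In section 5 we derive the general formula and the genus zero recursion.

\section{The prescription}

\subsection{The disk revisited}

We write Euclidean time as $x=it$. The branes sit at positions $x_j\neq0$, and we call them lower or upper according to whether $x_j<0$ or $x_j>0$. The periodic array has $x_j=(j+\frac12)a$. A closed string mode of frequency $\omega$ has the propagator
\begin{equation}
D(x)=\frac{e^{-\omega|x|}}{2\omega}\,.
\end{equation}
On the disk, the integral over the radius of the hole gives this propagator multiplied, in momentum space, by an entire function. At a distance $\ell$ from the brane a typical term is
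\begin{equation}\label{disk}
\int\frac{dk}{2\pi}\,e^{ik\ell}\,\frac{e^{-\Lambda(k^2+\omega^2)}}{k^2+\omega^2}
=D(\ell)-\int_0^\Lambda\frac{ds}{\sqrt{4\pi s}}\,e^{-s\omega^2-\ell^2/4s}\,.
\end{equation}
The prescription of \cite{GIR} keeps only the discontinuity in the energy. The last term in (\ref{disk}) has an entire Fourier transform, so it has no discontinuity. In position space the prescription therefore has two steps: discard terms that decay faster than any exponential in $\ell$, and continue the rest to real time.

Let $B_j$ be the on-shell disk one-point function of the $j$th brane, translated to $x=0$. The result is an insertion of $W=u^{(1)}+\bar u^{(1)}$, whose positive and negative frequency parts are
\begin{equation}\label{W}
u^{(1)}=\sum_{x_j<0}e^{-\omega|x_j|}B_j\,,\qquad
\bar u^{(1)}=\sum_{x_j>0}e^{-\omega x_j}B_j\,.
\end{equation}
For identical branes in a periodic array, both sums give the factor $1/(2\sinh\frac{a\omega}{2})$ of \cite{GIR}.

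\subsection{Several boundaries}

The same two steps make sense at any order. Consider a Euclidean correlator of $n$ closed string fields placed between the two halves of the configuration. Let $x_1<\ldots<x_n$ now denote the times of the fields, and $x_0$ and $x_{n+1}$ the positions of the nearest lower and upper brane. Allowing each half to move rigidly, we obtain a function of the gaps
\begin{equation}
\ell_r=x_{r+1}-x_r>0\,,\qquad r=0,\ldots,n\,.
\end{equation}
Call such a function \emph{negligible} if it decays faster than any exponential whenever all the gaps grow linearly with a common parameter.

Take a string field theory diagram, and fix the brane of each boundary and the state and spatial momentum of each closed string line. We will show in section 5 that the diagram has the form
\begin{equation}\label{split}
G(\ell)=G^{\rm exp}(\ell)+\mbox{negligible}\,,
\end{equation}
where $G^{\rm exp}$ is a finite sum of polynomials times real exponentials. This splitting is unique, since such a sum is negligible only if it is zero.

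Our prescription is to keep $G^{\rm exp}$, set $x_r=it_r$ for $r=1,\ldots,n$, and sum over the labels. This defines real time correlators. Amplitudes follow by time ordering and LSZ reduction. An infinite array is treated by summing at the end over the branes assigned to the boundaries.

No separate choice is made for individual boundaries or for collisions. If the vertices are local in time the remainder in (\ref{split}) is absent, and the prescription is literally analytic continuation from the central strip.

\subsection{The general formula}

Let $u$ and $\bar u$ be on-shell closed string wavefunctions of positive and negative frequency, and let $\bar u\cdot u$ be their Lorentz invariant pairing. The connected closed string S-matrix, including the factor $i$ and the momentum delta function, is generated by
\begin{equation}
T(w)=\sum_{g\geq0}\sum_{m\geq3}\frac1{m!}\,T_{g,m}(w,\ldots,w)\,.
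\end{equation}
Let $C^-_{g,b,m}$ be the ordinary connected amplitude of genus $g$ with $b$ boundaries on the \emph{lower} branes and $m$ outgoing on-shell strings. It is evaluated with the $i\epsilon$ prescription opposite to Feynman's. Define $C^+_{g,b,m}$ in the same way with the \emph{upper} branes and incoming strings, and put
\begin{equation}
F_-(\bar v)=\sum_{g\ge0}\sum_{b,m\geq1}\frac{C^-_{g,b,m}(\bar v,\ldots,\bar v)}{m!}\,,\qquad
F_+(v)=\sum_{g\ge0}\sum_{b,m\geq1}\frac{C^+_{g,b,m}(v,\ldots,v)}{m!}\,.
\end{equation}
We will show that the connected amplitudes of probes $V$ are generated by $\log Z[V]$, where
\begin{equation}\label{main}
Z[V]=e^{F_-(\partial/\partial u)}\,e^{F_+(\partial/\partial\bar u)}\,
\exp\big[\bar u\cdot u+T(V+u+\bar u)\big]\Big|_{u=\bar u=0}\,.
\end{equation}

The expansion of (\ref{main}) is a sum over graphs with three types of node, $C^-$, $T$ and $C^+$. Every line is on shell and joins nodes of different types. The genus of a graph is the sum of the genera of its nodes plus its number of loops. Probes attach only to $T$ nodes, so they see only closed string amplitudes.

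If we keep just $C^\pm_{0,1,1}$ in $F_\pm$, then $\log Z=T(V+W)$ up to a constant. This is the result of \cite{BR}. The next two sections show that the other terms do contribute.

\section{The annulus}

\subsection{Two-point amplitude}

Take two probes, two boundaries and genus zero. The graphs are trees, and each $T$ node has at least three legs. A tree with two $T$ nodes would have at least four ends and a brane node between the two. With two probes this requires three boundaries. There is therefore a single $T$ node, and the amplitude is
\begin{equation}\label{ann}
\tfrac12\,T_{0,4}(V_1,V_2,W,W)+T_{0,3}(V_1,V_2,W^{(2)})\,.
\end{equation}
Here $W^{(2)}=u^{(2)}+\bar u^{(2)}$, with
\begin{equation}\label{W2}
u^{(2)}=C^-_{0,2,1}+C^-_{0,1,2}(\,\cdot\,,\bar u^{(1)})\,,\qquad
\bar u^{(2)}=C^+_{0,2,1}+C^+_{0,1,2}(\,\cdot\,,u^{(1)})\,.
\end{equation}
The first term of (\ref{ann}) was found in \cite{BR}. The second has the form anticipated in section 3.4 of \cite{GIR}. In (\ref{W2}) the string is emitted either by an annulus on one half of the configuration, or by a disk on one half in the field of the other.

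\subsection{A collision integral}

We can test (\ref{W2}) on the model used in section 4 of \cite{BR}. Each brane of the array sources two fields, of frequencies $m_1$ and $m_2$, which merge into a field of frequency $m$. Write $S=\sinh\frac{ma}{2}$ and $S_i=\sinh\frac{m_ia}2$. The first two fields are periodic, and for $|x|<a/2$ they equal $\varphi_i=\cosh(m_ix)/(2m_iS_i)$. The third is
\begin{equation}\label{model}
\varphi(x)=\int dy\,\frac{e^{-m|x-y|}}{2m}\,\varphi_1(y)\varphi_2(y)\,.
\end{equation}
It is the even periodic solution of $(m^2-\partial_x^2)\varphi=\varphi_1\varphi_2$, so $\varphi'(a/2)=0$. With $\mu_\pm=m_1\pm m_2$ this gives, for $|x|<a/2$,
\begin{equation}\label{exact}
\varphi(x)=\frac1{8m_1m_2S_1S_2}\sum_\pm\frac1{m^2-\mu_\pm^2}
\left[\cosh\mu_\pm x-\frac{\mu_\pm\sinh(\mu_\pm a/2)}{mS}\cosh mx\right].
\end{equation}

In \cite{BR} the periodic functions $\varphi_i(y)$ are replaced by their central branches inside the integral. This produces the first term in the bracket. It is not the continuation of (\ref{model}), because $y$ runs over all periods even when $x$ lies in the central one. The missing term is an on-shell wave $u^{(2)}\cosh(mx)/m$. Expanding $\sinh(\mu_\pm a/2)$ and using partial fractions we get
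\begin{equation}\label{u2}
u^{(2)}=\frac1{8S}\sum_\pm\frac{\coth(m_2a/2)}{m_2\,[m_1^2-(m\pm m_2)^2]}+(1\leftrightarrow2)\,.
\end{equation}

Now compute the same quantity from (\ref{W2}). Let $D_i$ be the propagator of frequency $m_i$. Let $\varphi_1$ come from the brane at $x_j$ and $\varphi_2$ from the brane at $x_l$, with $\Delta=x_l-x_j\geq0$. For $x_j<0<x_l$ the disk term is
\begin{equation}\label{diskterm}
\int dy\,e^{my}D_1(y-x_j)\,\frac{e^{m_2(y-x_l)}}{2m_2}
=\frac{e^{mx_j}D_2(\Delta)}{m_1^2-(m+m_2)^2}\,.
\end{equation}
For $x_l<0$ the annulus term is
\begin{equation}
\int dy\,e^{my}D_1(y-x_j)D_2(y-x_l)
=\frac{e^{mx_j}D_2(\Delta)}{m_1^2-(m+m_2)^2}+\frac{e^{mx_l}D_1(\Delta)}{m_2^2-(m-m_1)^2}\,.
\end{equation}
As usual for on-shell amplitudes, these integrals are defined by continuation in the external energies. We add the terms with $1\leftrightarrow2$, giving weight $\frac12$ to $\Delta=0$, and use
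\begin{equation}
\sum_{x_j<0}e^{mx_j}=\frac1{2S}\,,\qquad
\frac12+\sum_{n\geq1}e^{-m_ian}=\frac12\coth\frac{m_ia}2\,.
\end{equation}
The result is exactly (\ref{u2}).

\subsection{The type II array}

It remains to see that $W^{(2)}$ survives the sum over string modes. We use the superstring, in order to avoid tachyons. At $x_j=(j+\frac12)a$ we place $N$ Euclidean D$p$-branes with orientation $\varepsilon_j=(-1)^j$. They extend along $p+1$ spatial directions, and we take $2\leq p\leq5$. The alternating orientation makes the Ramond-Ramond field real in real time. The forces on each stack cancel by symmetry.

Take $a\gg\sqrt{\alpha'}$, and consider massless modes with $\omega a$ fixed. An annulus with both boundaries on one stack would correct the massless tadpole of a single BPS stack, and gives zero. Up to relative corrections of order $\alpha'/a^2$, the other terms are given by supergravity with brane sources.

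Reducing along the branes leaves $d=9-p$ dimensions, in which the stacks are points $y_j$. By T-duality the fields they source have the same action as for D-instantons \cite{GGP}. Per unit worldvolume it is
\begin{equation}
\frac1{2\kappa^2}\int d^dy\sqrt g\left[-{\cal R}+\tfrac12(\partial\sigma)^2-\tfrac12e^{2\sigma}(\partial c)^2\right]
+NT_p\sum_j\big(e^{-\sigma}+\varepsilon_jc\big)(y_j)\,,
\end{equation}
where the Ramond-Ramond scalar is $-ic$. The sources do not couple to the reduced metric. It is therefore flat at first order, and does not enter the scalar equations at second order. With $Q=2\kappa^2NT_p$ and $\delta_j=\delta^d(y-y_j)$ these equations are
\begin{equation}
-\nabla^2\sigma=e^{2\sigma}(\partial c)^2+Q\sum_je^{-\sigma}\delta_j\,,\qquad
-\nabla\cdot(e^{2\sigma}\nabla c)=Q\sum_j\varepsilon_j\delta_j\,.
\end{equation}

Let $h_j=(R/|y-y_j|)^{7-p}$ be the solution of $-\nabla^2h_j=Q\delta_j$. At first order
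\begin{equation}
\sigma_1=\sum_jh_j\,,\qquad c_1=\sum_j\varepsilon_jh_j\,,
\end{equation}
and the continuation of these fields is the massless part of $W$. At second order
\begin{equation}
-\nabla^2\sigma_2=(\partial c_1)^2-Q\sum_j\sigma_1\delta_j\,,\qquad
-\nabla^2c_2=2\nabla\cdot(\sigma_1\nabla c_1)\,.
\end{equation}
Applying $\nabla^2$ to $c_1^2$ and to $\sigma_1c_1$, one verifies that the solution is
\begin{equation}\label{second}
\sigma_2=-\tfrac12c_1^2-\sum_j\eta_jh_j\,,\qquad
c_2=-\sigma_1c_1-\sum_j\varepsilon_j\eta_jh_j\,,
\end{equation}
where
\begin{equation}
\eta_j=(\sigma_1-\varepsilon_jc_1)(y_j)=\sum_{l\neq j}(1-\varepsilon_j\varepsilon_l)\,h_l(y_j)\,.
\end{equation}
The self-field of each stack has cancelled. As a check, for equal orientations $\eta_j=0$, and (\ref{second}) agrees with the exact solution $e^\sigma=1+\sigma_1$, $c=1-e^{-\sigma}$.

We now continue (\ref{second}) to real time, and ask which part is produced by two insertions of $W$. The Fourier transforms of $\sigma_1$ and $c_1$ are finite measures on the light cone. A sum of two null vectors is null only if they are parallel. The Fourier transforms of $c_1^2$ and $\sigma_1c_1$ are therefore finite measures that give no weight to $k^2=0$. By dominated convergence, multiplying them by $k^2/(k^2-i\epsilon)$ does nothing as $\epsilon\to0$.

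It follows that the products in (\ref{second}) are precisely the Feynman propagator acting on the quadratic bulk source. They account for the first term of (\ref{ann}). What remains in (\ref{second}) is $W^{(2)}$. The second order metric adds nothing, since no transverse traceless polarization is rotationally symmetric.

For the alternating array $\eta_j$ is independent of $j$, and we obtain
\begin{equation}\label{eta}
W^{(2)}_{\rm massless}=-\eta\,W_{\rm massless}\,,\qquad
\eta=4\,(1-2^{p-7})\,\zeta(7-p)\left(\frac Ra\right)^{7-p},
\end{equation}
to leading order in $\alpha'/a^2$. For D3-branes $R^4=4\pi g_sN\alpha'^2$, so that
\begin{equation}
\eta=\frac{\pi^5g_sN\alpha'^2}{6\,a^4}\,.
\end{equation}
The collision operator is therefore not zero. It is only power suppressed in the spacing.

\section{A cut at genus one}

One might hope to save the rule of \cite{BR} by correcting $W$ order by order. We now show that this is impossible. Take the same array in type IIB theory, with $p=3$ or $5$. Consider genus one, a single boundary, and two outgoing massless probes of total energy $E$ and invariant mass squared $s$.

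With one boundary there can be only one insertion of $W$, or of any corrected version of it. By momentum conservation such a term is supported where $s$ is the mass squared of a closed string. It vanishes for $0<s<4/\alpha'$.

In this interval (\ref{main}) gives one graph, in which two lines join a disk to a sphere:
\begin{equation}\label{cut}
\frac12\sum\int\prod_{i=1}^2\frac{d^9q_i}{(2\pi)^9\,2\omega_i}\;
T_{0,4}(V_1,V_2,q_1,q_2)\;C^-_{0,1,2}(q_1,q_2)\,.
\end{equation}
The sum is over massless polarizations. This is the two-string cut of the torus with a hole. It is therefore also present in the discontinuity formula of \cite{GIR}, to which the prescription of \cite{BR} reduces for one boundary. It comes from surfaces on which two tubes become long while the hole keeps a finite size.

The two-string wavefunction $C^-_{0,1,2}$ is not zero. For two gravitons it is $1/(2\sinh\frac{aE}2)$ times the usual disk amplitude \cite{GM}. At fixed $s$ it is a function of the relative direction $\hat n\in S^8$. Its only singularity is the massless open string pole $1/\hat n_\parallel^2$, which is integrable because there are more than two directions along the brane.

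Equation (\ref{cut}) is the tree level scattering operator acting on this wavefunction. In the Appendix we show that this operator has no kernel, except possibly at a countable set of values of $s$. Hence, for generic $s$ in the interval, (\ref{cut}) is nonzero for some directions and polarizations of the probes. No insertion of the form $\exp\int d^2z\,W'$ can reproduce it.

\section{General amplitudes}

\subsection{The vertices of open/closed SFT}

We use open/closed string field theory \cite{Z}, or its superstring version \cite{MSV}, in Siegel gauge. As in \cite{SenCut} we integrate out the open strings. This leaves closed string lines joining vertices with or without boundaries. Numerator factors are absorbed into the vertices, so each line is a propagator $D$. Fermionic signs are left implicit.

We work with regulated diagrams. The levels and spatial momenta of the closed string lines are bounded, and their frequencies are real and bounded away from zero. The lengths of open string propagators are cut off. Open string zero modes, such as the brane positions, are held fixed. None of these regulators involves the coordinate $x$.

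The identity we derive holds for any values of the regulators. They can then be removed, at fixed energies, to the extent that the ordinary amplitudes $T$ and $C^\pm$ exist. In the bosonic string this last step is formal, because of the tachyons.

We need one property of the vertices. Each is an integral over a compact family of surfaces. On each surface the correlator of the time coordinate is a polynomial times a Gaussian in the energies $k_i$, times $\exp(i\sum_ik_iX_{\rm cl}(z_i)-S_{\rm cl})$. With long enough stubs the Gaussian decays in all real directions. The harmonic function $X_{\rm cl}$ lies between the positions of the branes involved. Its action $S_{\rm cl}$ is bounded below by a positive constant times their squared separation.

In position space a vertex is therefore a kernel with Gaussian tails in the times $\xi$ of its legs. A vertex with both lower and upper boundaries is Gaussian in the total gap, so diagrams that contain one are negligible.

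We regard any other diagram as made of \emph{objects} $v$, each with an \emph{anchor} time $s_v$:
\begin{itemize}
\item Each vertex without boundaries is an object. Its anchor is the mean of its leg times, and is integrated over.
\item Each external field is an object, with anchor $x_r$.
\item The product of all lower vertices is one object, with anchor $x_0$. The product of all upper vertices is one object, with anchor $x_{n+1}$.
\end{itemize}
Objects of the last two kinds will be called \emph{marked}. Let $I_v$ be the smallest interval containing the anchor and the legs of $v$, and let $K_v$ be its kernel. At fixed anchor,
\begin{equation}\label{tail}
\int|K_v|\,e^{\gamma|I_v|}<\infty\qquad\mbox{for every }\gamma\,.
\end{equation}

\subsection{Instantaneous vertices}

Fix a diagram and all the times in it. A \emph{block} is a set $B$ of objects. If $B$ contains no marked object, its anchor $s_B$ is the mean of the $s_v$. Otherwise it is the anchor of one of its marked objects, chosen by a fixed order in which the branes come first. In either case $s_B$ lies in the convex hull of the intervals of $B$.

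For a line with one end at $\xi$ in a block $B$ and the other at $\xi'$ in a different block $B'$, define
\begin{equation}
\widehat D=\frac1{2\omega}\exp\big[-\omega\,{\rm sgn}(s_B-s_{B'})\,(\xi-\xi')\big]\,.
\end{equation}
This is the propagator with the time ordering of its ends replaced by that of the two blocks. Let $P_B$ be the product of the true propagators with both ends in $B$. We define weights $w_B$ recursively by
\begin{equation}\label{mayer}
P_B=\sum_{\pi}\;\prod_{A\in\pi}w_A\prod_{\rm lines}\widehat D\,,
\end{equation}
where $\pi$ runs over the partitions of $B$ into blocks, and the last product is over lines joining different blocks of $\pi$. The partition with one block contributes $w_B$, and all other terms involve smaller sets. Note that $w_B$ depends only on the objects in $B$ and the lines inside $B$.

The key fact is that
\begin{equation}\label{support}
w_B=0\quad\mbox{unless}\quad\bigcup_{v\in B}I_v\ \mbox{ is connected}\,.
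\end{equation}
We prove this by induction on the number of objects. Suppose the union is disconnected. Then $B=B_1\cup B_2$, with all intervals of $B_1$ strictly earlier than all intervals of $B_2$. By induction, a proper subset of $B$ that meets both parts has zero weight. The nontrivial partitions that contribute to (\ref{mayer}) are thus pairs consisting of a partition of $B_1$ and a partition of $B_2$.

For a line between $B_1$ and $B_2$, the anchors are ordered in the same way as the ends, so $\widehat D=D$. The sum over pairs therefore factorizes into $P_{B_1}P_{B_2}\prod D$, which equals $P_B$. This leaves $w_B=0$, as claimed. The same induction shows that $w_B=0$ if the lines inside $B$ do not connect it.

On the support (\ref{support}), any two times in $B$ differ by at most $L_B=\sum_{v\in B}|I_v|$. Since (\ref{mayer}) is a finite recursion involving only exponentials, $|w_B|$ is bounded by a constant times $e^{\gamma L_B}$ for some $\gamma$. By (\ref{tail}), the integral over all relative times in a block converges absolutely, even when it is weighted by further exponentials of these times.

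Now apply (\ref{mayer}) to the whole diagram. For $s_B>s_{B'}$ we have
\begin{equation}\label{factor}
\widehat D=e^{-\omega(\xi-s_B)}\;D(s_B-s_{B'})\;e^{\omega(\xi'-s_{B'})}\,.
\end{equation}
After the relative times are integrated, each block becomes a vertex at the single time $s_B$. Its value depends only on whether each of its lines goes to the past or to the future. The blocks are joined by ordinary propagators. The remaining anchor integrals converge, because $\omega>0$ and vacuum bubbles are omitted, and they grow at most polynomially with the gaps.

There are two kinds of term. If some block contains two marked objects, then $L_B\geq\min_r\ell_r$, and the term is negligible by (\ref{tail}). Otherwise the term is an integral of exponentials over ordered times, and so it is a finite sum of polynomials times exponentials in the gaps. This proves (\ref{split}) and identifies $G^{\rm exp}$.

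Next we sum over diagrams. Because $w_B$ knows nothing about the rest of the diagram, we may first sum over the interior of each block, and then over all ways of joining the free legs of different blocks. By (\ref{factor}) the second sum is Wick's theorem for the operators
\begin{equation}
h_B=\int\prod_{v\in B}K_v\;w_B\;:\!\prod_{\rm free\ legs}\phi_0(\xi-s_B)\!:\,,\qquad
\phi_0(\xi)=\frac{a\,e^{-\omega\xi}+a^\dagger e^{\omega\xi}}{\sqrt{2\omega}}\,,
\end{equation}
taken with the usual symmetry factors.

The unmarked blocks define a Hamiltonian $H=H_0-\sum_Bh_B$, which is built from closed string vertices alone. The blocks with one marked object sum to operators $\hat\phi$, $\hat O_-$ and $\hat O_+$. The ordered integrals form the Dyson series of $H$, and therefore
\begin{equation}\label{operator}
\sum G^{\rm exp}=\langle\Omega|\hat O_+\,e^{-H\ell_n}\,\hat\phi\,e^{-H\ell_{n-1}}\cdots\hat\phi\,e^{-H\ell_0}\,\hat O_-|\Omega\rangle\,.
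\end{equation}
Here $\langle\Omega|$ and $|\Omega\rangle$ are the left and right perturbative vacua, with their energy set to zero. We do not need $H$ to be Hermitian.

\subsection{Reduction to on-shell amplitudes}

Setting $x_r=it_r$ in (\ref{operator}) gives $\langle\Psi_+|\hat\phi(t_n)\cdots\hat\phi(t_1)|\Psi_-\rangle$, where
\begin{equation}
\hat\phi(t)=e^{iHt}\hat\phi\,e^{-iHt},\qquad
|\Psi_-\rangle=e^{Hx_0}\hat O_-|\Omega\rangle\,,\qquad
\langle\Psi_+|=\langle\Omega|\hat O_+e^{-Hx_{n+1}}\,.
\end{equation}
The branes now appear only through two closed string states.

The next step is ordinary perturbative scattering theory. We expand $|\Psi_-\rangle$ in the in-states of $H$, and $\langle\Psi_+|$ in its out-states. This amounts to inserting $e^{iHt}e^{-iH_0t}$ times its inverse and taking $t\to\mp\infty$. Self-energy corrections on asymptotic lines are absorbed into masses and normalizations, as usual. Beyond genus zero the asymptotic states are the stable strings, and the others appear as resonances \cite{PS,SenU}. We obtain
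\begin{equation}\label{complete}
\sum_{\alpha,\beta}\langle\Psi_+|\beta,{\rm out}\rangle\,
\langle\beta,{\rm out}|\,{\rm T}\,\hat\phi\cdots\hat\phi\,|\alpha,{\rm in}\rangle\,
\langle\alpha,{\rm in}|\Psi_-\rangle\,.
\end{equation}
Each factor is an LSZ residue of a Green function of $H$. The middle factor comes from a time-ordered function. The outer ones come from anti-time-ordered functions containing $\hat O_\pm$, since they have out-states on the right and in-states on the left.

We must still show that these residues are the usual string amplitudes. The identity (\ref{mayer}) holds for all positions of the marked objects. Apply it to diagrams with external fields and at most one half of the configuration, and Fourier transform in the times of the fields. The string field Green function then differs from that of $H$ only by terms in which a block contains two or more marked objects.

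In such a block, at least one external field does not supply the anchor. Its time enters only through an integral over relative times, which converges against any exponential. If the block contains the branes, the term is thus entire in the energy of that field. If not, it is entire in that energy at fixed total energy entering the block. In both cases there is no pole on the mass shell of that field, and the term drops out of the LSZ residue.

The residues therefore agree as analytic functions of the energies. String amplitudes are defined by rotating the external energies from Euclidean values at fixed spatial loop momenta \cite{PS}. For $H$, this rotation gives the time-ordered functions, and the opposite rotation gives the anti-time-ordered ones. Hence the middle factor of (\ref{complete}) is the closed string S-matrix, and the outer factors are brane amplitudes with reversed $i\epsilon$.

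Finally, connected diagrams exponentiate. Up to constants,
\begin{equation}\label{states}
|\Psi_-\rangle=e^{F_-(a^\dagger_{\rm in})}|\Omega\rangle\,,\qquad
\langle\Psi_+|=\langle\Omega|\,e^{F_+(a_{\rm out})}\,.
\end{equation}
Between the coherent states $e^{u\cdot a^\dagger_{\rm in}}|\Omega\rangle$ and $\langle\Omega|e^{\bar u\cdot a_{\rm out}}$, the amputated middle factor is generated by $\exp[\bar u\cdot u+T(V+u+\bar u)]$. On these states $a^\dagger_{\rm in}$ acts as $\partial/\partial u$ and $a_{\rm out}$ as $\partial/\partial\bar u$. Substituting (\ref{states}) gives (\ref{main}), which completes the derivation.

\subsection{The closed string background}

Consider now genus zero with any number of boundaries, which is the limit $N\to\infty$ at fixed $g_sN$. The graphs of (\ref{main}) are trees, and we keep only the genus zero parts of $T$ and $F_\pm$.

Take the trees in which all probes lie on one $T$ node. Every other leg of this node leads to a tree without probes, whose first node is $C^-$ or $C^+$. Call the sums of these two kinds of tree $u$ and $\bar u$. Each remaining leg of a $C^-$ node leads either to a $C^+$ node or to a $T$ node, and similarly for $C^+$. Therefore
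\begin{equation}\label{rec}
\begin{aligned}
u&=F_-'(\bar v)\,,&\qquad\bar v&=\bar u+\partial_uT(u+\bar u)\,,\\
\bar u&=F_+'(v)\,,& v&=u+\partial_{\bar u}T(u+\bar u)\,.
\end{aligned}
\end{equation}
Every term of $F_\pm$ has at least one boundary. The terms of $u$ and $\bar u$ with $b$ boundaries are thus determined by those with fewer, and (\ref{rec}) has a unique solution as a power series. Its first two orders are (\ref{W}) and (\ref{W2}).

With $W_*=u+\bar u$, these trees sum to $T(V+W_*)$. In worldsheet language this is
\begin{equation}\label{background}
\Big\langle V_1\cdots V_n\,\exp\int d^2z\,W_*\Big\rangle_{\rm sphere}\,.
\end{equation}
For a single off-shell probe there are no other trees. The mean string field is then the tree expansion of closed string field theory with asymptotic data $W_*$ and no source.

The same holds for the response of the field to probes, which is given by nested commutators of $\hat\phi$. A term in which the probes are spread over several $T$ nodes does not depend on the relative order of probes on different nodes, so it cancels in a nested commutator. Time-ordered amplitudes do contain such terms. They describe the state of the fluctuations around the background.

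It remains to discuss BRST invariance. The closed string amplitudes obey the usual Ward identities \cite{SenU}. For $F_\pm$, gauge invariance of the open/closed theory says that a BRST exact change of the argument can be compensated by a shift of the open string zero modes $\theta$ that we held fixed \cite{Pol,SenCut}. Suppose that the branes are in equilibrium, meaning that
\begin{equation}
\partial_\theta F_-(\bar v)=\partial_\theta F_+(v)=0\,.
\end{equation}
If $\bar v$ is closed, then $u=F_-'(\bar v)$ annihilates exact states, and so it is closed. If $u$ and $\bar u$ are closed, then so are $v$ and $\bar v$. By induction on $b$, the state $W_*$ is physical, and its tree expansion solves the closed string field equations. At the order considered in section 3.3, the equilibrium condition is the cancellation of forces noted there.

\section{Conclusions}

We have shown that D-branes in imaginary time define the closed string states (\ref{states}), and that all their amplitudes follow from the on-shell formula (\ref{main}). For branes in equilibrium the classical limit is a source-free background with data $W_*$. This confirms the proposal of \cite{GIR} to all orders in the number of boundaries, with a corrected insertion. The identity of \cite{BR} needs two modifications, both of which we have shown to be nonzero. Colliding boundaries change $W$, and a single boundary can create several correlated strings.

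These results hold order by order in perturbation theory. We have not studied the convergence of the sums over levels, branes and boundaries. This question is most interesting at the critical spacing, where the norm of $W$ diverges \cite{LLM,GIR} and (\ref{rec}) should describe the backreaction.

\appendix
\section{Partial waves of the tree amplitude}

Here we show that the tree level scattering operator on two massless type IIB strings has no kernel for generic $s$ in the interval $0<s<4/\alpha'$.

We first use supersymmetry to reduce the problem to one scalar amplitude, as in \cite{GPV}. Fix the total momentum and the relative direction $\hat n$. The state of two axio-dilatons of the same $U(1)$ charge has the largest possible charge, so it is annihilated by half of the 32 supercharges. The other half generate from it $2^{16}=256^2$ states, which are all the polarizations of the pair.

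The scattering operator commutes with the supercharges, and at tree level it takes this pair into itself. It is therefore the identity on the $2^{16}$ states times an integral operator on even functions of $\hat n\in S^8$. With $z=\hat n\cdot\hat n'$, the kernel is proportional to
\begin{equation}
\frac{s^4}{stu}\prod_{r=s,t,u}\frac{\Gamma(1-\alpha'r/4)}{\Gamma(1+\alpha'r/4)}
=\frac{4s}{1-z^2}\prod_{r=s,t,u}\frac{\Gamma(1-\alpha'r/4)}{\Gamma(1+\alpha'r/4)}\,,
\end{equation}
where $t$ and $u$ now denote Mandelstam variables.

The eigenvalue on harmonics of even spin $J$ is proportional to the integral of this kernel against $(1-z^2)^3\,C^{7/2}_J(z)$, where $C^{\nu}_J$ is a Gegenbauer polynomial. It is analytic in $s$ on the interval. As $s\to0$ the product of Gamma functions tends to one, and the eigenvalue divided by $s$ tends to a nonzero multiple of
\begin{equation}
\int_{-1}^1dz\,(1-z^2)^2\,C_J^{7/2}(z)=\frac{16}{15}\,.
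\end{equation}
To evaluate this integral, note that $C_J^{7/2}-C_{J-2}^{7/2}$ is proportional to $C_J^{5/2}$, which for $J\geq2$ is orthogonal to the constants with weight $(1-z^2)^2$. The integral is thus the same for all even $J$, and can be computed at $J=0$.

Each eigenvalue consequently has only isolated zeros in $s$. Outside a countable set of values of $s$ none of them vanishes. An integrable wavefunction annihilated by the operator then has no nonzero harmonic component, and is itself zero.

\end{document}
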